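\documentclass{amsart}
\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{c_{\mathrm{Feig}}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hausdorff Dimension at Period Doubling]
{Supersolutions of Transfer Operators and the Nondifferentiability of
the Hausdorff Dimension of Quadratic Julia Sets at $c=-3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(c)$ be the Hausdorff dimension of the Julia set of $z^2+c$, with $c$
real. By work of Jaksztas and Zinsmeister, $d$ is differentiable at a period
doubling parameter $c_0$ exactly when $d(c_0)>4/3$. At the first such
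parameter, $c_0=-3/4$, the inequality $d(-3/4)<4/3$ has been used as a
hypothesis since 2011, on the strength of numerical evidence. We prove that
$d(-3/4)\le 1.31$. It follows that the graph of $d$ has a vertical tangent at
$-3/4$, and that $-3/4$ is the only point between the Feigenbaum parameter and
$1/4$ at which $d$ is not differentiable. The proof exhibits an explicit
positive supersolution of the transfer operator, singular at the parabolic
point, and needs no computer assistance. The supersolution survives real
perturbations which preserve the multiplier $-1$. From this we deduce that
$d(c_0)<4/3$ for infinitely many period doubling parameters $c_0$,
accumulating at $-2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the way in which the Hausdorff dimension of a Julia set
changes when the map passes through a period doubling bifurcation. We work in
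the real quadratic family $f_c(z)=z^2+c$, $c\in\R$. We write $J_c\subset\C$
for the Julia set of $f_c$ and $d(c)$ for its Hausdorff dimension. We call
$c_0\in\R$ a \emph{period doubling parameter} if $f_{c_0}$ has a cycle with
multiplier $-1$. Such a cycle is parabolic, with two petals at each of its
points. The first example is $c_0=-3/4$, which begins the cascade converging
to the Feigenbaum parameter $\cF\approx-1.401$.

Ruelle \cite{Ruelle} showed that $d$ is real analytic near every hyperbolic
parameter. Bodart and Zinsmeister \cite{BZ} proved left continuity at $1/4$,
and McMullen \cite{McMullen2} proved that $d$ is continuous on $(\cF,1/4]$.
Havard and Zinsmeister \cite{HZ} found the order of growth of $d'(c)$ as $c$
increases to $1/4$. The parameter $-3/4$ was studied by Jaksztas
\cite{J1}, \cite{J2}, who proved that $d'(c)\to-\infty$ as $c\to-3/4$,
\emph{provided that}
\begin{equation}
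\label{hyp}
d(-3/4)<4/3.
\end{equation}
Jaksztas and Zinsmeister \cite{JZ} then treated all period doubling parameters
$c_0$, and showed that $d$ is differentiable at $c_0$ if and only if
$d(c_0)>4/3$. Dudko, Gorbovickis and Tucker \cite{DGT} verified, with computer
assistance, that $d(c_0)>4/3$ for every period doubling parameter in
$(\cF,-3/4)$. Thus $-3/4$ is the one point of $(\cF,1/4)$ at which
differentiability was left undecided.

The numerical method of McMullen \cite{McMullen3} suggests that $d(-3/4)$ is
about $1.23$. However, the only rigorous upper bound of which we are aware is
$d(-3/4)<2$, valid for all parabolic rational maps \cite{ADU}. The algorithm of
\cite{DGT} gives lower bounds. For an upper bound one must control orbits
which linger arbitrarily long near the parabolic point, where there is no
uniform expansion.

We shall prove \eqref{hyp}, in the form
\begin{equation*}
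d(-3/4)\le 1.31
\end{equation*}
(Theorem~\ref{thm:main}). The theorems of \cite{J1} and \cite{J2} therefore
hold unconditionally. We shall also show that the phenomenon is not confined
to $-3/4$. There are period doubling parameters $c_n\to-2$ with
$\limsup d(c_n)\le1.31$ (Theorem~\ref{thm:sequence}), so $d'$ has a power law
singularity at infinitely many real parameters.

Our method is to compare the transfer operator with one positive function. A
translation conjugates $f_{-3/4}$ to $g(z)=z^2-z$, which has its parabolic
point at $0$. Set
\begin{equation}
\label{Ls}
(L_sv)(w)=\sum_{g(z)=w}|g'(z)|^{-s}v(z).
\end{equation}
If $v\ge0$ and $L_sv\le v-\varepsilon$ on the Julia set minus $\{0\}$, for
some $\varepsilon>0$, then the Poincar\'e series of $g$ converges at the
exponent $s$, and so $d(-3/4)\le s$. No such $v$ can be continuous at $0$,
because $|g'(0)|=1$. We take
\begin{equation}
\label{v}
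v(z)=1+\frac{6}{|z|^2}.
\end{equation}
For this function the sum in \eqref{Ls} can be evaluated in closed form, and
it depends only on $|w|$ and $|1+4w|$. The only information needed about the
Julia set is that it misses one explicit disk. The problem is thereby reduced
to three inequalities in one real variable.

Bounding a positive operator by its action on a positive test vector is an
idea which goes back to Collatz \cite{Collatz}. It has been used to obtain
rigorous bounds for the dimension of uniformly hyperbolic systems by Falk and
Nussbaum \cite{FN} and by Pollicott and Vytnova \cite{PV}. In those papers the
test function is bounded and is produced numerically. Here it is unbounded and
explicit, and the order of its singularity is that of the invariant density
near a parabolic point with two petals (compare \cite{ADU}). The treatment of
parameters near $-2$ follows a strategy of Avila and Lyubich \cite{AL}, who
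estimated the Poincar\'e series of infinitely renormalizable maps by comparing
the dynamics away from the critical point with that of $z^2-2$. Other
dimension estimates near $-2$ are given in \cite{DGM}. In our setting the
return map is parabolic, and the additional ingredient is the stability of the
inequality $L_sv\le v-\varepsilon$ up to the singularity of $v$.

The paper is arranged as follows. Section~\ref{sec:prelim} states the theorem
of Jaksztas and Zinsmeister and proves two standard lemmas. In
Section~\ref{sec:examples} we state the supersolution estimate and give the
results on dimension. The supporting theory occupies the remaining sections.
Section~\ref{sec:disk} produces the disk, and Section~\ref{sec:estimate}
proves the estimate for $g$. Section~\ref{sec:nearby} extends both to nearby
maps, and Section~\ref{sec:chebyshev} applies this extension to parameters
near $-2$.

\section{Preliminaries}
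\label{sec:prelim}

Throughout, $f^k$ denotes the $k$th iterate of a map $f$, and $J(f)$ its Julia
set. A holomorphic function is called \emph{real} if it takes real values at
real points. We use freely the basic facts about parabolic and repelling
cycles in \cite{Milnor}. The following result connects the value of $d$ with
its regularity.

\begin{thm}
\label{thm:JZ}
{\rm (Theorem 1.1 of \cite{JZ}.)} Let $c_0$ be a period doubling parameter. If
$d(c_0)<4/3$, there are constants $K^+>K^->0$ such that
\begin{equation*}
\lim_{c\to c_0^{\pm}}\frac{d'(c)}{|c-c_0|^{\frac32d(c_0)-2}}=-K^{\pm}.
\end{equation*}
If $d(c_0)=4/3$, then $d'(c)/\log|c-c_0|$ has a finite positive limit as
$c\to c_0$. If $d(c_0)>4/3$, then $d'(c)$ has a finite limit as $c\to c_0$,
and $d$ is differentiable at $c_0$.
\end{thm}

We next record the comparison principle in the form that we need. It is a
variant of the test vector bound for nonnegative matrices; see \cite{Collatz}
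or Lemma~2.2 of \cite{FN}.

\begin{lem}
\label{lem:compare}
Let $Y$ be a set, $F:Y\to Y$ a finite-to-one map, $D:Y\to(0,\infty)$ a
function, and $s>0$. For functions $u$ on $Y$ put
\begin{equation*}
(Lu)(w)=\sum_{F(z)=w}D(z)^{-s}u(z).
\end{equation*}
If $u:Y\to[0,\infty)$ and $Lu\le u-\varepsilon$ for some $\varepsilon>0$, then
$\sum_{k\ge0}L^k1\le u/\varepsilon$ on $Y$.
\end{lem}

\begin{proof}
Since $L$ preserves order, $\varepsilon L^k1\le L^ku-L^{k+1}u$. Sum over
$0\le k\le K$ and use $L^{K+1}u\ge0$.
\end{proof}

The \emph{Poincar\'e series} of a polynomial $f$ is
\begin{equation*}
\Theta_s(w)=\sum_{k\ge0}\ \sum_{f^k(z)=w}|(f^k)'(z)|^{-s}.
\end{equation*}
The next lemma is a special case of results in \cite{McMullen2}. The proof is
short, so we include it.

\begin{lem}
\label{lem:poincare}
Let $f$ be a quadratic polynomial with a parabolic cycle $\Omega$. If
$\Theta_s(w_0)<\infty$ for some $w_0\in J(f)\setminus\Omega$, then
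$\dim_HJ(f)\le s$.
\end{lem}

\begin{proof}
The critical orbit lies in the Fatou set and converges to $\Omega$. Its
closure $P$ is therefore a countable compact set with $P\cap J(f)=\Omega$, and
$\C\setminus P$ is connected. Call an open disk $B$ admissible if the
concentric disk of twice the radius misses $P$. By the Koebe distortion
theorem, the inverse branches of the iterates of $f$ have uniformly bounded
distortion on admissible disks. Following chains of such disks from $w_0$, we
see that $\Theta_s$ is finite on $\C\setminus P$. Hence
$\sum_\phi(\diam\phi(B))^s<\infty$ for each admissible $B$, where $\phi$ runs
over the inverse branches of all iterates. The set of points whose orbits
visit $B$ infinitely often is covered by every tail of the family
$\{\phi(B)\}$, so it has $s$-dimensional Hausdorff measure zero.

Countably many admissible disks cover $J(f)\setminus\Omega$. If the orbit of
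$z\in J(f)$ visits each of them only finitely often, it converges to $\Omega$.
By the Leau--Fatou flower theorem it then lands on $\Omega$, and there are
only countably many such $z$.
\end{proof}

\section{Examples with dimension less than $4/3$}
\label{sec:examples}

\subsection{The parameter $c=-3/4$}
\label{subsec:main}

We have $f_{-3/4}(z-\frac12)+\frac12=g(z)=z^2-z$. Define
\begin{equation}
\label{Delta}
\Delta=\{w\neq0:\Re(-1/w)>13/8\},\qquad E=\C\setminus(\Delta\cup\{0\}).
\end{equation}
The set $\Delta$ is the open disk with diameter $(-8/13,0)$. It contains the
critical value $-1/4$ of $g$. Hence, with $L_s$ and $v$ as in \eqref{Ls} and
\eqref{v}, the function $L_sv$ is finite on $E$. Everything rests on the
following theorem, whose proof is given in Sections~\ref{sec:disk}
and~\ref{sec:estimate}.

\begin{thm}
\label{thm:super}
Let $s_0=1.31$. Then $J(g)\setminus\{0\}\subset E$, and $L_{s_0}v\le v$ on
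$E$. For each $s>s_0$ there is $\varepsilon(s)>0$ such that
\begin{equation}
\label{strict}
L_sv\le v-\varepsilon(s)\quad\text{on }E.
\end{equation}
\end{thm}

\begin{thm}
\label{thm:main}
We have $d(-3/4)\le1.31<4/3$.
\end{thm}

\begin{proof}
The point $2$ is a repelling fixed point of $g$. Its backward orbit
$Y=\bigcup_{k\ge0}g^{-k}(2)$ is contained in $J(g)\setminus\{0\}\subset E$.
Let $s>s_0$. By \eqref{strict}, Lemma~\ref{lem:compare} applies with $F=g$,
$D=|g'|$ and $u=v$, and gives $\Theta_s(2)\le v(2)/\varepsilon(s)$.
Lemma~\ref{lem:poincare} yields $d(-3/4)\le s$. Now let $s$ decrease to $s_0$.
\end{proof}

\begin{cor}
\label{cor:tangent}
Let $\tau=\frac32d(-3/4)-1$, so that $1/2\le\tau\le0.965$. There are constants
$K^+>K^->0$ such that, as $h\to0^+$,
\begin{equation*}
d'(-\tfrac34\pm h)\sim-K^{\pm}h^{\tau-1},\qquad
d(-\tfrac34\pm h)-d(-\tfrac34)\sim\mp\frac{K^{\pm}}{\tau}h^{\tau}.
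\end{equation*}
In particular, $d$ is strictly decreasing near $-3/4$ and its graph has a
vertical tangent there. The point $-3/4$ is the only point of $(\cF,1/4)$ at
which $d$ is not differentiable.
\end{cor}

\begin{proof}
Since $J_{-3/4}$ is connected, $d(-3/4)\ge1$. The first asymptotic formula
follows from Theorems~\ref{thm:JZ} and~\ref{thm:main}. The second follows by
integration, because $d$ is continuous at $-3/4$ by \cite{McMullen2}. Finally,
$d$ is real analytic on $(-3/4,1/4)$ by \cite{Ruelle}, and continuously
differentiable on $(\cF,-3/4)$ by Theorem~1.3 of \cite{DGT}.
\end{proof}

\begin{remark}
\label{rem:infinite}
The number $4/3$ is also a threshold for the ergodic theory of $g$. Aaronson,
Denker and Urba\'nski \cite{ADU} proved that a parabolic rational map whose
Julia set has dimension $d$ has a $\sigma$-finite invariant measure equivalent
to its $d$-conformal measure. They showed that this measure is finite if and
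only if $d>2p/(p+1)$, where $p$ is the largest number of petals at a parabolic
point. Here $p=2$, so Theorem~\ref{thm:main} shows that the invariant measure
of $z^2-3/4$ is infinite.
\end{remark}

\subsection{Period doubling parameters near $c=-2$}
\label{subsec:sequence}

The next theorem, proved in Section~\ref{sec:chebyshev}, shows that the first
alternative in Theorem~\ref{thm:JZ} occurs infinitely often. By \cite{DGT},
so does the third.

\begin{thm}
\label{thm:sequence}
There is a sequence of period doubling parameters $c_n>-2$ such that
$c_n\to-2$ and
\begin{equation*}
\limsup_{n\to\infty}d(c_n)\le1.31.
\end{equation*}
\end{thm}

For all large $n$, Theorem~\ref{thm:JZ} then shows that $d'(c)$ tends to
$-\infty$ like a negative power of $|c-c_n|$ as $c\to c_n$. By the mean value
theorem, $d$ is not differentiable at $c_n$. The invariant measure of
Remark~\ref{rem:infinite} is infinite for these parameters as well.

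\section{Existence of an invariant disk}
\label{sec:disk}

We show that $g\circ g$ maps $\Delta$ into itself. The quantitative form of
this statement will be used in Section~\ref{sec:nearby}.

\begin{lem}
\label{lem:disk}
For every $w\in\Delta$,
\begin{equation}
\label{drift}
\Re\Big(\frac{-1}{g(g(w))}\Big)\ge\Re\Big(\frac{-1}{w}\Big)+\frac{|\Re w|}{8}.
\end{equation}
Consequently $g(g(\Delta))\subset\Delta$ and $J(g)\setminus\{0\}\subset E$.
\end{lem}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$, and note that $\varphi<13/8$. We have
\begin{equation}
\label{gg}
g(g(w))=w-2w^3+w^4=w(w-1)(w-\varphi)(w+\varphi^{-1}).
\end{equation}
Put $Z=-1/w$ and $X=\Re Z$, so that $X>13/8$. Then
\begin{equation*}
\frac{-1}{g(g(w))}=\frac{Z^4}{Z^3-2Z-1}
=Z+\frac1{Z+1}+\frac{1+b}{Z-\varphi}-\frac{b}{Z+\varphi^{-1}},
\end{equation*}
where $b=(1-\varphi^{-1})/\sqrt5\in(0,1/4)$. The third term on the right has
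positive real part, since $X>\varphi$. The function
$a\mapsto(X+a)^2/|Z+a|^2$ is nondecreasing for $a>0$, so
\begin{equation*}
\Re\frac1{Z+\varphi^{-1}}\le\frac{X+1}{X+\varphi^{-1}}\,\Re\frac1{Z+1}
\le2\Re\frac1{Z+1}.
\end{equation*}
Using also $|Z+1|\le2|Z|$, we obtain
\begin{equation*}
\Re\Big(\frac{-1}{g(g(w))}\Big)-X\ge\frac12\,\frac{X+1}{|Z+1|^2}
\ge\frac{X}{8|Z|^2}=\frac{|\Re w|}{8}.
\end{equation*}
This is \eqref{drift}, and it gives $g(g(\Delta))\subset\Delta$. The iterates
of $g$ are therefore uniformly bounded on $\Delta$, so $\Delta$ lies in the
Fatou set.
\end{proof}

\section{Estimates for $L_sv$: The map $z^2-z$}
\label{sec:estimate}

In this section $w\in E$, and we write
\begin{equation*}
m=|w|^2,\qquad t=|1+4w|.
\end{equation*}
The definition of $E$ says that $m>0$ and $\Re w\ge-\frac{13}8m$. Hence
\begin{equation}
\label{tm1}
t^2=1+8\Re w+16m\ge1+3m,
\end{equation}
and in particular $t>1$. The triangle inequality gives
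\begin{equation}
\label{tm2}
\frac{(t-1)^2}{16}\le m\le\frac{(t+1)^2}{16}.
\end{equation}

\begin{lem}
\label{lem:formula}
For $w\in E$ and $s>0$,
\begin{equation}
\label{formula}
(L_sv)(w)=t^{-s/2}\Big(2+\frac{3(t+1)}{m}\Big).
\end{equation}
\end{lem}

\begin{proof}
The preimages of $w$ are $z_\pm=(1\pm\sqrt{1+4w})/2$. They satisfy
$|g'(z_\pm)|^2=t$ and $z_+z_-=-w$. By the parallelogram law,
$|z_+|^2+|z_-|^2=(t+1)/2$. Therefore
$|z_+|^{-2}+|z_-|^{-2}=(t+1)/(2m)$, and \eqref{formula} follows.
\end{proof}

\begin{lem}
\label{lem:ineq}
Let $\gamma=s_0/2=0.655$. If $t>1$ and $m>0$ satisfy $t^2\ge1+3m$ and
\eqref{tm2}, then
\begin{equation*}
Q:=t^\gamma(m+6)-2m-3(t+1)\ge0.
\end{equation*}
\end{lem}

\begin{proof}
We shall use three numerical facts, in which $\log$ is the natural logarithm:
\begin{gather}
\label{num1}
\gamma\log\tfrac32>0.265>\log1.3,\qquad \gamma\log3>0.719>\log2.05,\\
\label{num2}
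\gamma\log\frac9\gamma+(1-\gamma)\log\frac1{1-\gamma}
>0.655\cdot2.620+0.345\cdot1.064>2.083>\log8.
\end{gather}

\emph{Case 1: $1<t\le3/2$.} Put $x=t-1$. Since $\tanh$ is concave on
$[0,\infty)$,
\begin{equation*}
\frac{t^\gamma-1}{t^\gamma+1}=\tanh\Big(\frac\gamma2\log t\Big)
\ge\gamma\tanh\Big(\frac12\log t\Big)\ge\frac{13}{20}\,\frac{x}{x+2}.
\end{equation*}
Thus $t^\gamma\ge(40+33x)/(40+7x)$. Together with $m\le x(x+2)/3$, this gives
\begin{equation*}
(40+7x)Q\ge36x-21x^2-(40-19x)m\ge\frac x3\,(28-65x+19x^2).
\end{equation*}
The last quadratic is decreasing on $[0,1/2]$ and equals $1/4$ at $x=1/2$.
Hence $Q\ge0$.

\emph{Case 2: $3/2\le t\le3$.} By \eqref{num1}, the inequality
$t^\gamma\ge(11+10t)/20$ holds at $t=3/2$ and at $t=3$. By concavity it holds
in between. Therefore
\begin{equation*}
Q\ge\frac3{10}-\frac{29-10t}{20}\,m.
\end{equation*}
This is positive if $t\ge2.9$. If $t<2.9$, the upper bound in \eqref{tm2}
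gives
\begin{equation*}
320\,Q\ge96-(29-10t)(t+1)^2.
\end{equation*}
For $t>0$, the function $(29-10t)(t+1)^2$ is largest at $t=8/5$, where it
equals $87.88$. Hence $Q>0$.

\emph{Case 3: $t\ge3$.} Now $t^\gamma>2$, so $Q$ increases with $m$. By
\eqref{tm2},
\begin{equation*}
m\ge\frac{(t-1)^2}{16}=\frac{t-3}2+\frac{(t-5)^2}{16}\ge\frac{t-3}2,
\end{equation*}
and thus $2Q\ge t^\gamma(t+9)-8t$. The weighted arithmetic--geometric mean
inequality and \eqref{num2} give
\begin{equation*}
t+9\ge\Big(\frac t{1-\gamma}\Big)^{1-\gamma}\Big(\frac9\gamma\Big)^{\gamma}
>8\,t^{1-\gamma}.
\end{equation*}
Hence $Q>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
The inclusion $J(g)\setminus\{0\}\subset E$ is part of Lemma~\ref{lem:disk}.
By Lemmas~\ref{lem:formula} and~\ref{lem:ineq},
$v-L_{s_0}v=Q/(mt^\gamma)\ge0$ on $E$.

Let $s>s_0$ and $a=(s-s_0)/4$. By \eqref{formula},
$L_sv=t^{-2a}L_{s_0}v\le t^{-2a}v$. With \eqref{tm1} this yields
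\begin{equation}
\label{gap}
(v-L_sv)(w)\ge\Big(1+\frac6m\Big)(1-t^{-2a})
\ge\Big(1+\frac6m\Big)\big(1-(1+3m)^{-a}\big).
\end{equation}
The right side is a positive continuous function of $m\in(0,\infty)$. It
tends to $18a$ as $m\to0$ and to $1$ as $m\to\infty$. Its infimum
$\varepsilon(s)$ is therefore positive.
\end{proof}

\section{Estimates for $L_sv$: The case of nearby maps}
\label{sec:nearby}

Since $v$ is unbounded, continuity alone does not show that \eqref{strict}
survives a small change of the map. A change of size $\eta$ in the quadratic
coefficient can alter $L_sv(w)$ by about $\eta/|w|$. For real perturbations,
however, the singular part of the error is a multiple of $\Re w/|w|^2$, and
this can be absorbed.

\begin{thm}
\label{thm:stable}
Fix $s>s_0$ and $R\ge2$. Let $g_n$ and $k_n$ be real holomorphic functions on
$\{|z|<2R\}$ which converge uniformly to $g$ and $g'$, respectively. Assume
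that $g_n(0)=0$ and $g_n'(0)=k_n(0)=-1$. Then for all large $n$ we have
$g_n(g_n(\Delta))\subset\Delta$, and
\begin{equation}
\label{stable}
S_n(w):=\sum_{|z|\le R,\ g_n(z)=w}|k_n(z)|^{-s}v(z)
\le v(w)-\frac{\varepsilon(s)}2\quad\text{for all }w\in E.
\end{equation}
\end{thm}

\begin{proof}
In this proof, $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$,
uniformly in $w$ in the region under discussion.

Choose $r$ with $8/13<r<\varphi^{-1}$. By \eqref{gg} and Hurwitz's theorem,
for large $n$ the only zero of $g_n\circ g_n$ in $|w|\le r$ is $0$. Since
$g_n'(0)=-1$, we have $g_n(g_n(w))=w+O(w^3)$. Hence
\begin{equation*}
e_n(w)=\frac1{g(g(w))}-\frac1{g_n(g_n(w))}
\end{equation*}
is real and holomorphic on $|w|\le r$, and $e_n(0)=0$. It tends to $0$
uniformly on the circle $|w|=r$, and so on the whole disk. On $\Delta$ we have
$|w|^2<|\Re w|$. Since $e_n'(0)$ is real, it follows that
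\begin{equation*}
|\Re e_n(w)|\le o(1)\big(|\Re w|+|w|^2\big)\le o(1)|\Re w|,\qquad w\in\Delta.
\end{equation*}
Combining this with \eqref{drift}, we get $g_n(g_n(\Delta))\subset\Delta$ for
large $n$.

We prove \eqref{stable} first for $w\in E$ with $|w|\ge1/8$. If
$|w|>R^2+R+1$ and $n$ is large, the sum is empty, and \eqref{stable} holds
because $v(w)\ge\varepsilon(s)$. The remaining points form a compact set which
contains neither $0$ nor $-1/4$. On this set the two roots $z_\pm$ of $g(z)=w$
stay away from $0$ and from the critical point $1/2$. Each solution of
$g_n(z)=w$ with $|z|\le R$ lies within $o(1)$ of $z_+$ or $z_-$, and for large
$n$ there is at most one near each. Thus $S_n\le L_sv+o(1)$ on this set, and
\eqref{stable} follows from \eqref{strict}.

Now suppose that $|w|\le1/8$. On $|w|<1/5$, let $\phi$ and $\psi$ be the
inverse branches of $g$ with $\phi(0)=0$ and $\psi(0)=1$. For large $n$ and
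$|w|<1/5$, the solutions of $g_n(z)=w$ in $|z|\le R$ are $\phi_n(w)$ and
$\psi_n(w)$, where $\phi_n$ and $\psi_n$ are real and holomorphic,
$\phi_n(0)=0$, and $\phi_n\to\phi$, $\psi_n\to\psi$ uniformly. Expand $S_n$
into four terms by means of \eqref{v}. Three of them converge uniformly to the
corresponding terms of $L_sv$. The fourth is
\begin{equation*}
\frac{6\,|k_n(\phi_n(w))|^{-s}}{|\phi_n(w)|^2}=\frac{6\,|q_n(w)|^2}{|w|^2},
\qquad
q_n(w):=\big(-k_n(\phi_n(w))\big)^{-s/2}\,\frac{-w}{\phi_n(w)}.
\end{equation*}
Here $q_n$ is real and holomorphic, with $q_n(0)=1$. It converges to the
function $q$ defined in the same way from $g'$ and $\phi$. The function
$|q_n|^2-|q|^2$ therefore tends to $0$ in the $C^2$ norm on $|w|\le1/8$. It
vanishes at $0$, and its linear part there is $2(q_n'(0)-q'(0))\Re w$. Writing
$\xi=\Re w/|w|^2$, we conclude from Taylor's theorem that
\begin{equation}
\label{error}
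S_n(w)\le(L_sv)(w)+o(1)(1+|\xi|),\qquad0<|w|\le1/8.
\end{equation}

If also $w\in E$, then $\xi\ge-13/8$, which implies $16+8\xi\ge1+|\xi|$. In
the notation of Section~\ref{sec:estimate} we have $1<t\le3/2$. So by
\eqref{gap} and \eqref{tm1} there is $C=C(s)>0$ such that
\begin{equation*}
C\,(v-L_sv)(w)\ge\frac{t^2-1}{m}=16+8\xi\ge1+|\xi|.
\end{equation*}
For large $n$, \eqref{error} now gives
$S_n\le L_sv+\frac12(v-L_sv)\le v-\frac12\varepsilon(s)$.
\end{proof}

\section{Bounding the Poincar\'e series near $c=-2$}
\label{sec:chebyshev}

In this section we prove Theorem~\ref{thm:sequence}. For small $\delta$ put
$\beta=1+\sqrt{1-\delta}$ and $c=\beta-\beta^2=\delta-\beta$, and write
$f=f_c$. Then $c>-2$ for $\delta>0$, and $c\to-2$ as $\delta\to0$. The fixed
points of $f$ are $\beta$ and $1-\beta$. Both are repelling, and
\begin{equation}
\label{cheb}
f(z)-\beta=z^2-\beta^2,\qquad f(z)+\beta=z^2+\delta.
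\end{equation}
We begin with the familiar construction of parameters for which $f^n$,
rescaled near $0$, is close to a given quadratic polynomial. Define the entire
function
\begin{equation*}
H(x)=2\cos\Big(\frac\pi2\sqrt{1+x}\Big).
\end{equation*}
Its critical points are $x=4j^2-1$, $j\ge1$, so $H'\neq0$ on $|x|<3$.

\begin{lem}
\label{lem:params}
For all large $n$ there are $\delta=\delta_n>0$ and a real affine map
$A_n(u)=\sigma_n(u+\alpha_n)$ with the following properties, where $f$
corresponds to $\delta_n$ and $n\to\infty$.
\begin{itemize}
\item[(a)] $\delta_n\to0$, $\sigma_n/\delta_n\to-2/\pi$, and
$\alpha_n\to-1/2$.
\item[(b)] $f^n(z)=H_n(z^2/\delta_n)$, where the polynomials $H_n$ converge to
$H$ uniformly on compact subsets of $\C$.
\item[(c)] The polynomials $g_n=A_n^{-1}\circ f^n\circ A_n$ satisfy $g_n(0)=0$
and $g_n'(0)=-1$, and converge to $g$ uniformly on compact subsets of $\C$.
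\end{itemize}
\end{lem}

\begin{proof}
Let $\Psi_\delta$ be the entire function which linearizes $f$ at $\beta$:
\begin{equation*}
\Psi_\delta(2\beta x)=f(\Psi_\delta(x)),\qquad\Psi_\delta(0)=\beta,\qquad
\Psi_\delta'(0)=-1.
\end{equation*}
It depends holomorphically on $\delta$, and $\Psi_0(x)=2\cos\sqrt x$. Let
$\kappa_\delta(\zeta)=\zeta+O(\zeta^2)$ be the local inverse of
$\beta-\Psi_\delta$ at $0$. For small $z$, \eqref{cheb} gives
$-f(z)=\Psi_\delta(\kappa_\delta(z^2+\delta))$. Since $f$ is even,
\begin{equation*}
f^n(z)=\Psi_\delta\big((2\beta)^{n-1}\kappa_\delta(z^2+\delta)\big),
\qquad n\ge2.
\end{equation*}
Take $\delta=4^{1-n}y$ with $y\in[2,3]$, and define the polynomial $H_{n,y}$
by $f^n(z)=H_{n,y}(z^2/\delta)$. Since $(\beta/2)^{n-1}\to1$, we obtain
\begin{equation}
\label{Hny}
H_{n,y}(x)\to2\cos\sqrt{y(1+x)},
\end{equation}
uniformly for $y\in[2,3]$ and $x$ in compact sets. In particular
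$H_{n,y}'(0)\to-\sqrt y\,\sin\sqrt y$, which is negative on $[2,3]$. Put
$\sigma=\delta/H_{n,y}'(0)$ and $a_n(y)=H_{n,y}(0)/\sigma$. Taylor's theorem
gives
\begin{equation*}
P_{n,y}(u):=\sigma^{-1}f^n(\sigma u)=u^2+a_n(y)+O(\delta),
\end{equation*}
uniformly for $y\in[2,3]$ and $u$ in compact sets.

Since $\cos\sqrt2>0>\cos\sqrt3$, we have $a_n(2)\to-\infty$ and
$a_n(3)\to+\infty$. So for large $n$ there is a closed subinterval
$I_n\subset[2,3]$ on which $-1\le a_n\le-1/2$, and at whose endpoints $a_n$
takes the values $-1$ and $-1/2$. For $y\in I_n$, the map $P_{n,y}$ has a
unique fixed point in $[-1,0]$. This point depends continuously on $y$, and
its multiplier is $1-\sqrt{1-4a_n(y)}+o(1)$. Because $1-\sqrt5<-1<1-\sqrt3$,
the multiplier equals $-1$ for some $y_n\in I_n$.

Let $\delta_n$, $\sigma_n$ and $H_n$ correspond to $y=y_n$, and let $\alpha_n$
be the fixed point. Then $a_n(y_n)\to-3/4$ and $\alpha_n\to-1/2$, which gives
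(c). Also $H_n(0)=\sigma_na_n(y_n)\to0$, so $y_n\to\pi^2/4$ by \eqref{Hny}.
This gives (a) and (b).
\end{proof}

Let $c_n$ be the parameter corresponding to $\delta_n$. The point $A_n(0)$ is
real and periodic, and some power of its real multiplier is $-1$. The
multiplier is therefore $-1$, and $c_n$ is a period doubling parameter.

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Fix $s>s_0$. We must show that $d(c_n)\le s$ for all large $n$. We drop the
index $n$ from $\delta$, and put
\begin{equation*}
V=\{z:|z|^2\le\tfrac{11}4\delta\},\qquad\rho(z)=|z^2-\beta^2|^{-1/2}.
\end{equation*}
Let $Y\subset J(f)$ be the backward orbit of the fixed point $w_0=1-\beta$. It
contains none of the points $\beta$, $-\beta$, $0$ and $A_n(0)$. Define
$F:Y\to Y$ by $F=f^n$ on $Y\cap V$ and $F=f$ on $Y\setminus V$. Let
\begin{equation*}
D(z)=|F'(z)|\,\frac{\rho(F(z))}{\rho(z)}\in(0,\infty),
\end{equation*}
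where $F'$ is the derivative of the iterate in question, and let $L$ be the
operator of Lemma~\ref{lem:compare}. With $\eta=\varepsilon(s)/4$, define a
test function on $Y$ by
\begin{equation*}
\hat v=v\circ A_n^{-1}\ \text{ on }Y\cap V,\qquad
\hat v=\eta\ \text{ on }Y\setminus V.
\end{equation*}
Given $w\in Y$, we divide the terms of $(L\hat v)(w)$ into three groups. The
division depends on a number $R\ge2$, chosen below independently of $n$.

\emph{Preimages $z\notin V$.} There are at most two. By \eqref{cheb},
\begin{equation*}
D(z)^2=\frac{4|z|^2}{|z^2+\delta|}\ge\frac{44}{15}.
\end{equation*}
Since $0.655\log(44/15)>0.70>\log2$, the number $\theta=2(44/15)^{-s/2}$ is
less than $1$. These preimages contribute at most $\theta\eta$.

\emph{Preimages $z=A_n(u)\in V$ with $|u|>R$.} Recall that $H'\neq0$ on
$|x|<3$. By Lemma~\ref{lem:params}(b), for large $n$ the functions $H_n$ and
$1/H_n'$ are uniformly bounded on $|x|\le11/4$. Moreover $H_n$ is injective on
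disks of a fixed radius centered in this set. Hence $w$ has at most $N$
preimages in $V$ under $f^n$, where $N$ is independent of $n$ and $w$. Also
$\rho(f^n(z))/\rho(z)$ is bounded below on $Y\cap V$ by a positive constant,
and $|z|\ge|\sigma_n||u|/2$. Since
\begin{equation*}
|(f^n)'(z)|=\frac{2|z|}{\delta}\,|H_n'(z^2/\delta)|,
\end{equation*}
Lemma~\ref{lem:params}(a) gives $D(z)\ge R/C_0$, with $C_0$ independent of $n$
and $R$. As $v(u)\le5/2$, these preimages contribute at most
$\frac52N(C_0/R)^s$. We now fix $R$ so large that this is at most
$(1-\theta)\eta/2$.

\emph{Preimages $z=A_n(u)\in V$ with $|u|\le R$.} For such $z$ we have
$f^n(z)=A_n(g_n(u))=O(\delta)$. So for large $n$ this group is empty unless
$w\in V$. Moreover $D(z)=|k_n(u)|$, where
\begin{equation*}
k_n(u)=g_n'(u)
\Big(\frac{\beta^2-A_n(u)^2}{\beta^2-A_n(g_n(u))^2}\Big)^{1/2}.
\end{equation*}
The fraction tends to $1$ uniformly on $|u|<2R$ and equals $1$ at $u=0$; we
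take its principal square root. Thus $g_n$ and $k_n$ satisfy the hypotheses of
Theorem~\ref{thm:stable}. For large $n$, the first conclusion of that theorem
shows that $A_n(\Delta)$ lies in the Fatou set of $f$. Hence
$A_n^{-1}(w)\in E$. By \eqref{stable}, if $w\in V$ this group contributes at
most $\hat v(w)-2\eta$.

The first two groups together contribute at most $\eta-(1-\theta)\eta/2$.
Whether or not $w\in V$, we conclude that for large $n$
\begin{equation*}
(L\hat v)(w)\le\hat v(w)-\frac{(1-\theta)\eta}2,\qquad w\in Y.
\end{equation*}
By Lemma~\ref{lem:compare}, $\sum_{l\ge0}(L^l1)(w)<\infty$ for every $w\in Y$.

It remains to pass from $F$ to $f$. For $z\in Y$ write
$D_k(z)=|(f^k)'(z)|\rho(f^k(z))/\rho(z)$. Suppose that $f^k(z)=w_0$. Apply $F$
to $z$ as many times as is possible without using more than $k$ iterates of
$f$, say $l$ times. We reach a point $w=F^l(z)$ with $j$ iterates left over,
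where $0\le j<n$ and $f^j(w)=w_0$. The pair $(k,z)$ is determined by
$(j,l,z)$. The chain rule therefore gives
\begin{equation*}
\sum_{k\ge0}\ \sum_{f^k(z)=w_0}D_k(z)^{-s}
\le\sum_{j=0}^{n-1}\ \sum_{f^j(w)=w_0}D_j(w)^{-s}\sum_{l\ge0}(L^l1)(w)<\infty.
\end{equation*}
On the bounded set $Y$, the function $\rho$ has a positive lower bound. So for
$f^k(z)=w_0$, the number $|(f^k)'(z)|$ is at least a positive constant times
$D_k(z)$. Hence $\Theta_s(w_0)<\infty$, and Lemma~\ref{lem:poincare} gives
$d(c_n)\le s$.
\end{proof}

\end{document}
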